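\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pc}{\rho_{\mathrm{r}}}
\newcommand{\pn}{\rho_{\mathrm{EMD}}}
\newcommand{\ppt}{\rho_{\mathrm{PT}}}
\newcommand{\disc}{\operatorname{disc}}

\title{Sharp query bounds for testing hereditary permutation properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A property tester reads a few entries of a large object and decides whether it has a property or is $\epsilon$-far from having it. Fox and Wei showed that every hereditary property of sufficiently long permutations has a two-sided tester for the rectangular distance with $O(\epsilon^{-4})$ queries. We lower this universal bound to $O(\epsilon^{-1}\log^2(1/\epsilon))$, and show that it cannot be lowered below order $\epsilon^{-1}\log^{3/2}(1/\epsilon)$.

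When the constant may depend on the property, we prove that $O(\epsilon^{-1}\log(1/\epsilon))$ queries suffice for both the rectangular and the planar tau distance. This is optimal among all testers for the first distance, and among non-adaptive testers for the second. Finally, we show that the universal bound $O(\epsilon^{-2})$ of Fox and Wei for the planar tau distance is optimal.
\end{abstract}

\section{Introduction}

When an object is too large to read, one can still hope to learn about it from a small sample. Property testing, which goes back to Rubinfeld and Sudan \cite{RS} and to Goldreich, Goldwasser, and Ron \cite{GGR}, asks how many queries it takes to tell objects with a given property from objects far from it. General theorems often show that this number is bounded independently of the size of the object. They seldom give its order of magnitude; see the survey \cite{GS}. In this paper we study that order for hereditary properties of permutations.

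We identify a permutation $\pi$ of $[n]=\{1,\dots,n\}$ with the set of points $(i,\pi(i))$, and write $\pi|_S$ for the subpermutation induced on $S\subset[n]$. A family $\PP$ of permutations is a \emph{hereditary property} if it is closed under taking subpermutations, and it is \emph{proper} if it omits some permutation. The \emph{rectangular distance} and the \emph{earth mover's distance} between permutations of length $n$ are
\begin{align*}
\pc(\pi_1,\pi_2)&=\frac1n\max_{I,J}\big||\pi_1(I)\cap J|-|\pi_2(I)\cap J|\big|,\\
\pn(\pi_1,\pi_2)&=\binom n2^{-1}\min_{\theta}\sum_{i=1}^n\big(|i-\theta(i)|+|\pi_1(i)-\pi_2(\theta(i))|\big),
\end{align*}
where $I,J$ range over intervals and $\theta$ over bijections of $[n]$. The \emph{planar tau distance} $\ppt$ counts the swaps of adjacent positions or adjacent values needed to turn $\pi_1$ into $\pi_2$, divided by $\binom n2$. Since $\ppt\le\pn\le2\ppt$ \cite{FW}, the two planar metrics are interchangeable for our purposes.

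A permutation is \emph{$\epsilon$-far} from $\PP$ if its distance to every member of $\PP$ of the same length exceeds $\epsilon$. A (two-sided) \emph{tester} is a randomized algorithm which queries values $\pi(i)$ or $\pi^{-1}(i)$, accepts members of $\PP$, and rejects $\epsilon$-far permutations, in each case with error probability at most $1/3$. It is \emph{non-adaptive} if it chooses all its queries before seeing any answer. Throughout, $0<\epsilon\le1/3$ and logarithms are to base $2$.

Hoppen, Kohayakawa, Moreira, and Sampaio \cite{HKMS} used compactness to show that hereditary properties are testable for the rectangular distance. Klimo\v sov\'a and Kr\'al' \cite{KK} proved the same for Kendall's tau distance. Fox and Wei \cite{FW} obtained polynomial bounds for sufficiently long permutations. Their main theorems give testers for the planar tau distance with $O(c(\sigma)\epsilon^{-1}\log^2(1/\epsilon))$ queries and with $O(\epsilon^{-2})$ queries. Here $\sigma$ is a permutation not in $\PP$, and the \emph{F\"uredi--Hajnal constant} $c(\sigma)$ is the least $c$ such that, for all $g$, every $g\times g$ zero-one matrix with more than $cg$ ones contains the permutation matrix of $\sigma$. It is finite by the Marcus--Tardos theorem \cite{MT}.

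Through their inequality $\pc^2\le8\pn$, these bounds become $O(c(\sigma)\epsilon^{-2}\log^2(1/\epsilon))$ and $O(\epsilon^{-4})$ for the rectangular distance. One can also estimate all rectangle densities from $O(\epsilon^{-2})$ random points, by Vapnik--Chervonenkis theory, and so test any property at that cost. We know of no better general bounds; recent accounts of the subject are in \cite{GS,LSW}.

Our upper bounds are for the same tester as in \cite{FW}, which we now recall.

\begin{dfn}[Blow-ups]
A \emph{blow-up} of a permutation $\alpha$ replaces each point by a possibly empty block of points with consecutive positions and consecutive values, the blocks being arranged as in $\alpha$. It is a \emph{$k$-blow-up} if all blocks have size $k$, and an \emph{increasing blow-up} if all blocks are increasing. Let $\PP^*$ consist of the permutations which have a $k$-blow-up in $\PP$ for every $k$. Let $k^*(M)$ be the least $k\ge1$ such that every permutation of length $M$ with a $k$-blow-up in $\PP$ lies in $\PP^*$.
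\end{dfn}

The \emph{blow-up tester} with sample size $M$ picks a uniformly random $M$-element set $S\subset[n]$, and accepts if and only if $\pi|_S\in\PP^*$. As in \cite{FW}, we run it on permutations of length at least
\[n_0=32M^5k^*(M)/\epsilon^3.\]
Our first theorem saves a logarithm for the planar metrics, and gives the same nearly linear bound for the rectangular distance.

\begin{thm}\label{thm:fixed}
There is an absolute constant $C$ such that the following holds. Let $\PP$ be hereditary, let $\sigma\notin\PP$ have length at least two, and let $M=\lceil Cc(\sigma)\epsilon^{-1}\log(1/\epsilon)\rceil$. On permutations of length at least $n_0$, the blow-up tester tests $\PP$ with error probability at most $\epsilon$ for each of the distances $\pc$, $\pn$, $\ppt$.
\end{thm}

For the rectangular distance, the dependence on the property can be traded for one more logarithm.

\begin{thm}\label{thm:univ}
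There is an absolute constant $C$ such that the following holds. Let $\PP$ be hereditary and let $M=\lceil C\epsilon^{-1}\log^2(1/\epsilon)\rceil$. On permutations of length at least $n_0$, the blow-up tester tests $\PP$ with error probability at most $\epsilon$ for the rectangular distance.
\end{thm}

We next turn to lower bounds. Say that $\PP$ \emph{needs} $q$ queries if, for infinitely many $n$, no tester for length $n$ makes fewer than $q$ queries. The dependence on $\epsilon$ in Theorem \ref{thm:fixed} is best possible in the following sense.

\begin{thm}\label{thm:fixedlower}
There are proper hereditary properties $\PP_1,\PP_2$ such that, for all sufficiently small $\epsilon$,
\begin{enumerate}
\item[(a)] $\PP_1$ needs $\Omega(\epsilon^{-1}\log(1/\epsilon))$ queries for the rectangular distance;
\item[(b)] $\PP_2$ needs $\Omega(\epsilon^{-1}\log(1/\epsilon))$ non-adaptive queries for the planar tau distance.
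\end{enumerate}
\end{thm}

The last theorem shows that the two distances behave quite differently when the bound has to be universal.

\begin{thm}\label{thm:univlower}
For every sufficiently small $\epsilon$, with absolute implied constants,
\begin{enumerate}
\item[(a)] some hereditary property needs $\Omega(\epsilon^{-2})$ queries for the planar tau distance;
\item[(b)] some hereditary property needs $\Omega(\epsilon^{-1}\log^{3/2}(1/\epsilon))$ queries for the rectangular distance.
\end{enumerate}
\end{thm}

With $L=\log(1/\epsilon)$, the worst-case complexity of non-adaptive testing is therefore as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll|l|l}
Distance&Constant&Fox and Wei&This paper\\\hline
planar tau&depends on $\PP$&$O(\epsilon^{-1}L^2)$&$\Theta(\epsilon^{-1}L)$\\
rectangular&depends on $\PP$&$O(\epsilon^{-2}L^2)$&$\Theta(\epsilon^{-1}L)$\\
planar tau&universal&$O(\epsilon^{-2})$&$\Theta(\epsilon^{-2})$\\
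rectangular&universal&$O(\epsilon^{-4})$&$O(\epsilon^{-1}L^2)$ and $\Omega(\epsilon^{-1}L^{3/2})$
\end{tabular}
\end{center}
The last three rows hold for adaptive testers too. We do not know whether the first does, and we have not been able to close the gap of $\sqrt L$ in the last.

Both upper bounds rest on the freedom to choose the block sizes of a blow-up. Choosing them amounts to weighting the sample. With equal weights, $M$ random points approximate rectangle densities only to within about $M^{-1/2}$, but with the best weights the error is nearly $1/M$. The tester cannot find these weights, and it does not have to.

\section{Weighted samples and metrics on permutations}

Fix a permutation $\pi$ of length $n\ge2$ and a set $S\subset[n]$. For $w\in\R^n$ and $0\le x,y\le n$, put
\[F_w(x,y)=\sum_{i\le x,\ \pi(i)\le y}w_i,\qquad \disc(w)=\max_{x,y}|F_w(x,y)-F_{\mathbf 1}(x,y)|,\]
where $\mathbf 1$ is the all-ones vector. A \emph{weighting} of $S$ is a nonnegative vector supported on $S$. A \emph{plan} onto $S$ distributes one unit of mass from each point of $\pi$ among the points indexed by $S$. A \emph{line} will always be horizontal or vertical with a half-integer coordinate. The \emph{load} of a line is the total mass sent across it.

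\begin{lem}\label{lem:round}
Let $0<\eta<1$ and $|S|\le\eta n$, and suppose that $\PP$ is hereditary and $\pi|_S\in\PP^*$.
\begin{enumerate}
\item[(a)] If $S$ has a weighting $w$ with $\disc(w)\le\eta n$, then some $\pi'\in\PP$ has $\pc(\pi,\pi')\le36\eta$.
\item[(b)] If some plan onto $S$ has all loads at most $\eta n/2$, then some $\pi'\in\PP$ has both $\pc(\pi,\pi')\le36\eta$ and $\pn(\pi,\pi')\le36\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Rescale $w$ to have sum $n$, and then round its entries up or down to integers $b_i$ with sum $n$. Each step changes the vector by at most $\eta n$ in the $\ell_1$ norm, so $\disc(b)\le3\eta n$. Deleting points from an $n$-blow-up of $\pi|_S$ in $\PP$ gives a blow-up $\pi'\in\PP$ with block sizes $b_i$.

Let $x'=F_b(x,n)$ and $y'=F_b(n,y)$. Then $\pi'$ has exactly $F_b(x,y)$ points in $[x']\times[y']$, and $|x'-x|,|y'-y|\le3\eta n$. Moving a side of a rectangle by one unit changes its number of points by at most one. So the numbers of points of $\pi$ and $\pi'$ in $[x]\times[y]$ differ by at most $9\eta n$. Every rectangle is a signed sum of four of this form.

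(b) Let $w_i$ be the mass received by point $i$. Mass entering or leaving $[x]\times[y]$ crosses one of two lines, so $\disc(w)\le\eta n$. Take $b$ and $\pi'$ as in (a). We transport $\pi$ to $\pi'$ in three steps, measuring cost as mass times $\ell_1$ distance. The plan costs the sum of its loads, which is at most $\eta n^2$. Passing from $w$ to $b$ moves mass at most $\eta n/2$ and costs at most $\eta n^2$. Finally, each point in the block of $i$ is within $3\eta n$ of $(i,\pi(i))$ in each coordinate, so spreading the mass over the blocks costs at most $6\eta n^2$. By Birkhoff's theorem some bijection costs at most $8\eta n^2\le32\eta\binom n2$.
\end{proof}

By the \emph{$t$-grid} we mean the partition of $[n]^2$ into $t^2$ cells obtained by cutting each axis into $t$ intervals whose sizes differ by at most one.

\section{Two-sided property testing under the rectangular and planar metrics}

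We prove Theorem \ref{thm:fixed}, treating the two kinds of input in turn.

\subsection{When $\pi\in\PP$}\label{sec:complete}

This case is due to Fox and Wei \cite{FW} and holds for every $M$. We include the short argument. Let $k=k^*(M)$ and $g=\lceil2M^2/\epsilon\rceil$, and consider the $g$-grid. Two of the sample points share a row or a column with probability at most $M^2/g\le\epsilon/2$. Some sample point lies in a cell with fewer than $k$ points of $\pi$ with probability at most $Mg^2k/n\le\epsilon/2$. If neither happens, then $\pi$ contains a $k$-blow-up of $\pi|_S$, so $\pi|_S\in\PP^*$ and the tester accepts.

\subsection{When $\pi$ is $\epsilon$-far from $\PP$}

\paragraph{Proof outline.}
An accepted sample is $\sigma$-free. We show that a $\sigma$-free set can be toured so that each grid line is crossed only logarithmically many times. We then tour the sample together with a second, independent sample, and move each point of the second back along the tour until it meets the first. Averaging over the second sample gives a plan with small loads.

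Let $c=\lceil c(\sigma)\rceil$, let $2\le t\le n$, and let $\LL$ be the set of $2t-2$ lines defining the $t$-grid. For a finite multiset $Y$ of points of $\pi$, let $\chi(Y)$ be the least $K$ such that $Y$ has an ordering in which each line of $\LL$ separates at most $K$ consecutive pairs. Deleting points does not increase $\chi$, and $\chi(Y\cup Y')\le\chi(Y)+\chi(Y')+1$.

Berendsohn, Kozma, and Opler \cite{BKO} showed that $\sigma$-free sets in the unit square have tours of logarithmic length. We need a bound for each line separately, which the reweighting method of Chazelle and Welzl \cite{CW} supplies.

\begin{lem}\label{lem:tour}
If $Y$ is $\sigma$-free, then $\chi(Y)\le K_0:=8c\log t$.
\end{lem}

\begin{proof}
Points in one cell can be listed consecutively, so we may keep one point from each occupied cell. Then $|Y|\le ct$. Give each line of $\LL$ weight one. While at least two points remain, choose a pair for which the lines separating them have least total weight. Join the pair by an edge, double the weights of those lines, and delete one of the two points. The edges form a spanning tree of $Y$.

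Suppose that $k>2c$ points remain and the total weight is $W$. Put $g=\lceil k/c\rceil-1\ge k/(2c)$. Cut along lines of $\LL$ into at most $g$ columns, each having at most a $1/g$ fraction of the vertical weight in its interior. Do the same for rows. Since $k>cg$, two remaining points share one of the resulting cells, and they are separated by weight at most $W/g\le2cW/k$. Hence the final total weight is at most
\[2t\cdot2^{2c}\exp\Big(\sum_{2c<k\le ct}\frac{2c}k\Big)\le2t^{2c+1}\le t^{4c}.\]
So each line crosses at most $4c\log t$ edges. Listing the points in depth-first order at most doubles this number.
\end{proof}

The second sample need not be $\sigma$-free. To handle this we use an inequality of Talagrand \cite[Theorem 3.1.1]{Ta95}: if $X=(X_1,\dots,X_M)$ has independent, identically distributed coordinates and $A$ is an event, then
\begin{equation}\label{eq:tal}
\E\,2^{d(X)}\le\Pr(A)^{-2},\qquad\text{where }d(x)=\min_{y,z\in A}|\{i:x_i\notin\{y_i,z_i\}\}|.
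\end{equation}

\begin{lem}\label{lem:plan}
Let $X$ consist of $M$ independent uniformly random points of $\pi$. Let $\tau(X)$ be the least $\tau$ such that some plan onto $X$ has load at most $\tau n$ on every line of $\LL$. There is an absolute constant $C'$ such that
\[\Pr\big(X\text{ is $\sigma$-free and }M\tau(X)>C'(c\log t+\log(1/\epsilon))\big)\le\epsilon.\]
\end{lem}

\begin{proof}
Let $A$ be the event that $X$ is $\sigma$-free. We may assume $\Pr(A)\ge\epsilon$. Every $X$ is covered by two $\sigma$-free sets and $d(X)$ further points, so $\chi(X)\le2K_0+1+d(X)$.

Draw $2M$ independent uniform points. Arrange them in a cycle so as to minimize the largest number $K$ of consecutive pairs separated by a line of $\LL$. Then split them uniformly at random into halves $X$ and $X'$. These are independent samples, and
\[K\le\chi(X)+\chi(X')+2\le4K_0+4+d(X)+d(X').\]
By \eqref{eq:tal} and the Cauchy--Schwarz inequality, $\E\,2^{K/2}\le2^{2K_0+2}\epsilon^{-2}$.

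Move each point of $X'$ to the nearest point of $X$ preceding it on the cycle. Let $Z$ be the largest number of moves across one line of $\LL$. Given $X$, the expected numbers of moves between pairs of points, multiplied by $n/M$, form a plan onto $X$. Thus $M\tau(X)\le\E[Z\mid X]$.

Now condition on the cycle and fix a line. The consecutive pairs that it separates cut the cycle into at most $K$ arcs. A point moves across the line only if it lies in an initial segment of an arc which is contained in $X'$. There are at most $4^K(4/3)^z$ ways to choose initial segments of total length $z$, because $(\sum_{j\ge0}(3/4)^j)^K=4^K$. Each choice lies in $X'$ with probability at most $2^{-z}$. Hence $Z\ge z$ with conditional probability at most $2t\,4^K(2/3)^z$, and the conditional expectation of $2^{Z/2}$ is at most $36t\,4^K$. Two applications of Jensen's inequality give
\[\E\,2^{M\tau(X)/8}\le\E\,2^{Z/8}\le(36t)^{1/4}\,\E\,2^{K/2}\le(36t)^{1/4}2^{2K_0+2}\epsilon^{-2}.\]
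The lemma follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $\eta=\epsilon/36$ and $t=\lceil8/\eta\rceil$. Generate $S$ by drawing $X$ as in Lemma \ref{lem:plan} and adding random points until there are $M$ distinct ones. If the tester accepts, then $X$ is $\sigma$-free. So for large $C$, the probability that it accepts and $\tau(X)>\eta/8$ is at most $\epsilon$.

Suppose that it accepts and $\tau(X)\le\eta/8$. A line outside $\LL$ runs through one column or row of the grid. Mass crossing it either starts in that strip or crosses the boundary of the strip. Thus every line has load at most $2n/t+2\tau(X)n\le\eta n/2$. By Lemma \ref{lem:round}(b), $\pi$ is not $\epsilon$-far from $\PP$ in any of the three distances.
\end{proof}

\section{Two-sided property testing under the rectangular metric with universal bound}

To prove Theorem \ref{thm:univ}, we scan $\pi$ from left to right. We choose the weights so that the vector of errors on dyadic intervals of values, shifted by a random initial vector, always has the same distribution. Stationary walks were used in discrepancy theory by Liu, Sah, and Sawhney \cite{LSS} and by Smirnov and Vershynin \cite{SV}. Our stationary distribution is the Laplace noise on a binary tree used in differential privacy \cite{CSS,DNPR}. Polylogarithmic discrepancy is known to be attainable by thinning a uniform sample \cite{DFGR,EJJ}, or by discarding points from both of two samples \cite{Lei,SV}. Here the target measure is arbitrary and may not be altered.

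\begin{lem}\label{lem:step}
Let $0<p<1$. Let $Z\in\R^d$ have density proportional to $e^{-\|z\|_1/\lambda}$, and let $0<\|v\|_1\le p\lambda$. Let $\xi$ be independent of $Z$, equal to $1$ with probability $p$ and to $0$ otherwise. Then there is a measurable function $\psi:\R^d\to[0,\infty)$ such that $Z+(\xi\psi(Z)-1)v$ has the same distribution as $Z$.
\end{lem}

\begin{proof}
Write $Z=Z'+Uv$ with $Z'$ orthogonal to $v$, and condition on $Z'$. Then $U$ has a positive density $f$ with $f(u-1)\ge e^{-p}f(u)>(1-p)f(u)$. Therefore
\[g(u)=\frac{f(u-1)-(1-p)f(u)}p\]
is a positive probability density. The distribution functions $F$ of $f$ and $G$ of $g$ satisfy
\[G(u)=F(u)-\frac{F(u)-F(u-1)}p\le F(u).\]
So $\psi=G^{-1}(F(U))-U$ is nonnegative, and $U+\psi$ has density $g$. Hence $U+\xi\psi$ has density $(1-p)f(u)+pg(u)=f(u-1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
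Let $\eta=\epsilon/36$. By Section \ref{sec:complete} and Lemma \ref{lem:round}(a), it suffices to show that with probability at least $1-\epsilon$, the sample has a weighting $w$ with $\disc(w)\le\eta n$.

Let $p=M/(2n)$, and let $\xi_1,\dots,\xi_n$ be independent indicators with mean $p$. Except with probability $e^{-M/6}\le\epsilon/2$, the set $\{i:\xi_i=1\}$ has at most $M$ elements. We may couple it with $S$ so that it is then contained in $S$.

Let $t=2^h$ be the least power of two with $t\ge8/\eta$. Regard the rows of the $t$-grid as the leaves of a complete binary tree. Let $v_i\in\R^{2t-1}$ be the indicator vector of the $h+1$ nodes on the path from the root to the row containing $\pi(i)$. Put $\lambda=(h+1)/p$, take $Z_0$ distributed as in Lemma \ref{lem:step}, and let $\psi_i$ be the function given by that lemma for $v_i$. Define
\[w_i=\xi_i\psi_i(Z_{i-1}),\qquad Z_i=Z_{i-1}+(w_i-1)v_i.\]
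Then $w$ is a weighting of $\{i:\xi_i=1\}$, and every $Z_i$ is distributed as $Z_0$.

If $y$ is the largest value in a row, then $[y]$ is a disjoint union of at most $h$ nodes. Let $\vartheta_y$ be the indicator vector of these nodes, so that
\[F_w(x,y)-F_{\mathbf 1}(x,y)=\langle\vartheta_y,Z_x-Z_0\rangle.\]
The coordinates of $Z_x$ are independent, and each coordinate $z$ has $\E e^{|z|/(2\lambda)}=2$. Hence
\[\Pr\big(|\langle\vartheta_y,Z_x\rangle|>\eta n/4\big)\le2^he^{-\eta n/(8\lambda)}=t\exp\Big(-\frac{\eta M}{16(h+1)}\Big).\]
Take a union bound over the $t(t+1)$ grid corners with $y>0$. Since $h=O(\log(1/\epsilon))$, the total is at most $\epsilon/2$ when $C$ is large. Outside this event, $|F_w-F_{\mathbf 1}|\le\eta n/2$ at every grid corner. Both functions are nondecreasing in each variable, and $F_{\mathbf 1}$ varies by at most $4n/t\le\eta n/2$ across a cell. Therefore $\disc(w)\le\eta n$.
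\end{proof}

\begin{rem}
The length threshold in Theorem \ref{thm:univ} has to depend on $\PP$. For a large even $n$, take the subpermutations of those permutations of $[n]$ which exchange $i$ and $i+n/2$ for at most $n/4$ indices $i\le n/2$ and fix everything else. A tester for this property at length $n$ distinguishes independent exchanges with probability $1/2-\epsilon$ from independent exchanges with probability $1/2+3\epsilon$. This takes $\Omega(\epsilon^{-2})$ queries.
\end{rem}

\section{Lower bounds for a fixed property}

We prove Theorem \ref{thm:fixedlower} by building a property $\QQ_h$ which is hard at a distance $\epsilon_h$, and merging these properties into one. In this section and the next, the hard distances tend to zero with bounded ratio between consecutive ones. The bounds for all small $\epsilon$ then follow by monotonicity.

\subsection{Merging infinitely many properties}

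Write $\pi_1\oplus\pi_2$ for $\pi_1$ followed by a copy of $\pi_2$ above and to the right of it. We label $\QQ_h$ by a member of an infinite antichain of a standard kind (compare \cite{SB}).

\begin{lem}\label{lem:label}
Let $\QQ_h$, for large integers $h$, be hereditary properties which all omit one permutation $\zeta$. Then there are a proper hereditary property $\PP$, an integer $s\ge2$, and permutations $\gamma_h$ of length $O(h)$ with no decreasing subsequence of length $s$, such that the following holds for large $h$. If $\pi_1$ is an increasing blow-up of $\gamma_h$ and $\pi_2\in\QQ_h$, then $\pi_1\oplus\pi_2\in\PP$. Conversely, every member of $\PP$ containing $\gamma_h$ has this form.
\end{lem}

\begin{proof}
The inversion graph of a permutation joins two points when they form a decreasing pair. That of $2,4,1,6,3,8,5,\dots$ is an infinite path. Take a subpath on $h\ge4$ vertices and replace each end by a decreasing block of size two. The result $\beta_h$ has as its inversion graph two triangles joined by a path. This graph is connected, has no two nonadjacent vertices with equal neighborhoods, and is not an induced subgraph of the graph of $\beta_{h'}$ for $h'\ne h$.

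Put $\gamma_h=\beta_h\oplus\zeta$ and $s=|\zeta|+4$, and let $\PP$ consist of all the sums in the statement. Suppose that such a sum $\pi_1\oplus\pi_2$, with index $h'$, contains some $\alpha\oplus\zeta$. The copy of $\zeta$ does not lie inside $\pi_2$, so the copy of $\alpha$ lies inside $\pi_1$. Thus $\alpha$ is not decreasing of length $s$, and $\PP$ is proper. If $\alpha=\beta_h$, then by connectivity its copy lies in the blow-up of $\beta_{h'}$ or in that of $\zeta$. By the neighborhood condition it uses each block at most once. For $h>|\zeta|$ this forces $h=h'$.
\end{proof}

A suitable $\zeta$ exists whenever each member of each $\QQ_h$ splits into three subsequences, each an increasing blow-up of a permutation avoiding $2341$ or its inverse. Indeed, by the Marcus--Tardos theorem only $2^{O(k)}$ permutations of length $k$ avoid a given pattern, and so only $2^{O(k)}$ split in this way. Note that direct sums of decreasing permutations avoid $2341$.

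Our inputs will be $\pi=\pi_1\oplus\pi_2$, where $\pi_1$ is the increasing blow-up of $\gamma_h$ with equal blocks and length $n/2$. The length $n$ is proportional to a parameter $u$, which is arbitrarily large and divisible by whatever is needed. We use the following observation.
\begin{quote}
$(*)$ If $\pi$ has $\ell$ points on a diagonal of an $\ell\times\ell$ square and $\pi'$ has no point in that square, then $\pc(\pi,\pi')\ge\ell/n$ and $\pn(\pi,\pi')\ge\ell^2/(2n^2)$.
\end{quote}
The second bound holds because the $i$-th point moves at least $\min(i,\ell+1-i)$. We will have $\epsilon_h=o(h^{-2})$. So any $\pi'\in\PP$ within distance $\epsilon_h$ of $\pi$ contains $\gamma_h$, and has the form $\pi'_1\oplus\pi'_2$ given by Lemma \ref{lem:label}.

\subsection{The rectangular distance}

\begin{proof}[Proof of Theorem \ref{thm:fixedlower}(a)]
Let $m=4^h$ and $n=8mu$. To form $\pi_2$, cut the identity permutation into $2m$ \emph{zones} of length $2u$, and declare some zones \emph{active}. In each active zone, for each $i\le u$ independently, exchange the $i$-th and $(2u+1-i)$-th entries with probability $1/2$. Call a possible outcome with at most $m$ active zones, for any $u$, a \emph{host}. Let $\QQ_h$ consist of the subpermutations of hosts. The exchanged points of a host form a direct sum of decreasing permutations and the rest are increasing, so Lemma \ref{lem:label} gives a property $\PP$.

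Let $\mathcal D_K$ be the distribution of $\pi$ when a uniformly random set of $K$ zones is active. Inputs from $\mathcal D_m$ lie in $\PP$. We claim that inputs from $\mathcal D_{m+1}$ are $\epsilon_h$-far, where $\epsilon_h=1/(17sm)$, with probability tending to one as $u\to\infty$. In each active zone consider the $s$ equal squares along the decreasing diagonal. With probability tending to one, each contains at least $u/(2s)>\epsilon_hn$ points. Any $\pi'\in\PP$ within distance $\epsilon_h$ then has a decreasing subsequence of length $s$ in each of $m+1$ zones. Each such subsequence lies in $\pi'_2$ and includes an exchanged point of a fixed host containing $\pi_2'$. These $m+1$ exchanged points are increasing, so they come from different active zones of the host. This is impossible.

It remains to show that a deterministic algorithm with $mh/2$ queries cannot distinguish $\mathcal D_m$ from $\mathcal D_{m+1}$. A query reveals only whether one pair is exchanged. So each zone acts as a stream of bits, which are fair and independent if the zone is active and are zero otherwise. Give the algorithm the first $h$ bits of every stream for free. It reads further in at most $m/2$ zones. When it does so, tell it instead whether the zone is active, after which it can simulate the stream. We may assume that it opens in this way exactly $m/2$ zones, all with zero free bits, and again that it is deterministic.

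Consider a transcript in which $m-U$ zones are known to be active, and $N$ zones are unopened with zero free bits. Put $p=2^{-h}=m^{-1/2}$. Under $\mathcal D_K$ the transcript has probability $\binom{2m}K^{-1}\binom N{K-m+U}p^K$. The ratio of its probabilities for $K=m+1$ and $K=m$ is
\[\frac{m+1}m\cdot\frac{(N-U)p}{U+1}.\]
Under $\mathcal D_m$, the number $U_0$ of active zones with zero free bits is binomial with mean $\sqrt m$. They form a uniformly random subset of the $m+U_0$ zones with zero free bits, and $N=m/2+U_0$. So, given $U_0$, the number $U$ is hypergeometric with mean $U_0N/(m+U_0)$. Thus $U/\sqrt m\to1/2$ and $N/m\to1/2$ in probability as $h\to\infty$. The ratio tends to one in probability, and the two transcript distributions are at total variation distance $o(1)$. Finally, $mh/2=\Omega(\epsilon_h^{-1}\log(1/\epsilon_h))$.
\end{proof}

\subsection{The planar metrics}

We hide the bits of a codeword at each of logarithmically many scales, and each scale contributes equally to the distance. Codes of large dual distance are a standard source of hard properties; see \cite{BHR}.

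\paragraph{The construction.}
Let $T=4^h$, $\Lambda=T^3$, and $n=4\Lambda u$. To form $\pi_2$, cut the identity permutation into $T$ \emph{zones} of length $n/(2T)$. Reverse the first half of each zone and call it a \emph{post}. Cut the second half into $T^2$ \emph{slots} of length $u$, giving $\Lambda$ slots in all.

Regard the zones as the leaves of a complete $4$-ary tree, with the root at depth $0$. We route \emph{markers} down the tree. Each internal node receives at most one marker from its parent and passes it to a uniformly random child. The node also creates two markers of its own. It gives them to its first and third children, or to its second and fourth if the first or third has the received marker. A leaf puts its marker, if it has one, in a uniformly random slot.

Let $J$ be the set of integers $j$ with $h/2\le j\le h-4$. For each $j\in J$, a word $\omega_j\in\{0,1\}^{4^j}$ specifies which nodes at depth $j$ are \emph{active}. For each active node, exchange the contents of the slots holding its two markers. This defines $\pi_2$.

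By the Gilbert--Varshamov bound applied to the dual code, there is an absolute $\delta>0$ with the following property. For large $j$ there is a linear code $\WW_j\subset\{0,1\}^{4^j}$ of dimension at most $4^j/100$ such that any set of at most $\delta4^j$ coordinates of a uniform codeword are independent and uniform. Call a codeword \emph{light} if at most $60\%$ of its entries are ones. A \emph{host} is a possible $\pi_2$, for any $u$ and any routing, in which every $\omega_j$ is a light codeword. Let $\QQ_h$ consist of the subpermutations of hosts.

To apply Lemma \ref{lem:label}, record each active node by the numbers $a<b$ of its two slots. The points $(a,b)$ avoid $2341$. Otherwise three of them satisfy $a_1<a_2<a_3<b_1<b_2<b_3$. Their nodes then lie on one branch, and the deepest receives markers of both the others, which is impossible. The exchanged points of a host form increasing blow-ups of this pattern and of its inverse. The other points form a direct sum of decreasing permutations. So the lemma gives a property $\PP$.

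\begin{claim}\label{cl:far}
Let $h$ be large. Suppose that, for each $j\in J$ and each light codeword in $\WW_j$, the word $\omega_j$ has at least $4^j/10$ ones where the codeword has zeros. Then $\pi$ is $\epsilon_h$-far from $\PP$ under $\pn$, where $\epsilon_h=h/(4000\Lambda)$.
\end{claim}

\begin{proof}
Suppose that $\pi'=\pi'_1\oplus\pi'_2\in\PP$ is within distance $\epsilon_h$, and embed $\pi_2'$ in a host. Since $\epsilon_h=o((Th)^{-2})$, observation $(*)$ shows that $\pi'$ has a decreasing subsequence of length $2h+2\ge s$ in the square of each post of $\pi$. It lies in $\pi'_2$. Outside its posts the host is a union of at most $2h+1$ increasing sequences, two for each depth and one for the unmoved slots. So the square of the $i$-th post of $\pi$ contains a point $p_i$ of $\pi'$ which comes from a post of the host. The points $p_1,\dots,p_T$ are increasing, so $p_i$ comes from the $i$-th post.

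The \emph{zone coordinates} of a point of $\pi$ or $\pi'$ are the indices of the zones of $\pi$ containing its position and its value, with $[n/2]$ counted as part of zone $1$. A point of $\pi'_2$ also has zone coordinates in the host, which we call its \emph{host coordinates}. Points of $\pi_1'$ are given host coordinates $(1,1)$. Comparing a point with the $p_i$ shows that its zone coordinates and host coordinates differ by at most one in each entry.

Consider a node at depth $j\in J$ which is active in $\pi$ but not in the host. Each of its children spans $w=T/4^{j+1}\ge64$ zones. It gives $u$ points of $\pi$ with zone coordinates $(a,b)$, where $w<b-a<3w$. The host coordinates $(a',b')$ of any point of $\pi'$ satisfy $b'-a'<3w/4$, or satisfy $b'-a'>4w$, or both lie under one other node at depth $j$. In each case $|a-a'|+|b-b'|\ge w/4$. So each of the $u$ points moves at least
\[\Big(\frac w4-4\Big)\frac n{2T}\ge\frac n{64\cdot4^j}.\]
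Each $j\in J$ thus contributes cost at least $un/640$. As $|J|\ge h/3$, we get $\pn(\pi,\pi')\ge h/(3840\Lambda)>\epsilon_h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixedlower}(b)]
Choose the routing and the words $\omega_j$ independently. If each $\omega_j$ is uniform in $\WW_j$, then by Chebyshev's inequality $\pi\in\PP$ with probability $1-o(1)$. If each $\omega_j$ is uniform in $\{0,1\}^{4^j}$, then by Hoeffding's inequality the hypothesis of Claim \ref{cl:far} fails with probability at most $\sum_{j\in J}2^{4^j/100}e^{-4^j/20}=o(1)$.

Fix a set of $q\le\delta\Lambda/8$ queries. Condition on the routing down to depth $j+1$. The markers created at depth $j$ then land independently and uniformly in disjoint sets of $\Lambda/4^{j+1}$ slots. So the number of them in queried slots has mean and variance at most $4^{j+1}q/\Lambda\le\delta4^j/2$. By Chebyshev's inequality, with probability $1-o(1)$ this number is at most $\delta4^j$ for all $j\in J$. For such a routing the answers depend on at most $\delta4^j$ fixed bits of each $\omega_j$, and so have the same distribution in both cases. Hence a non-adaptive tester needs more than $\delta\Lambda/8=\Omega(\epsilon_h^{-1}\log(1/\epsilon_h))$ queries.
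\end{proof}

\section{Lower bounds on the universal query complexity}

Both parts of Theorem \ref{thm:univlower} come from one construction, in which each query reveals a single bit.

\subsection{Encoding words by permutations}

Let $R=2^{96}$, let $H\le m$ be large integers, and let $N=Rm$. Give each $e\in[m]\times[R]$ an independent uniform \emph{height} $Y_e\in[H]$. Let $x(e)\in[N]$ be the lexicographic rank of $e$. Let $y(e)\in[N]$ be its rank by height, with ties broken lexicographically. A word $\omega\in[R]^m$ turns \emph{on} the elements $(i,\omega_i)$ and leaves the others \emph{off}. Consider the permutation of $[2N]$ with the points
\[(x(e),y(e)),\ (N+y(e),N+x(e))\quad\text{for $e$ on},\qquad(x(e),N+x(e)),\ (N+y(e),y(e))\quad\text{for $e$ off}.\]
Let $\pi_\omega$ be its increasing $u$-blow-up, which has length $n=2Nu$. Given the heights, the answer to any query depends only on whether one element is on.

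The lower left quarter $[Nu]^2$ splits into $m$ columns, according to the first coordinate of $e$, and $H$ possibly empty rows, according to height. Put $Y^\omega=(Y_{(i,\omega_i)})_{i\le m}$. In this quarter $\pi_\omega$ has $u$ points in each cell $(i,Y_i^\omega)$, and no others. They form a blow-up of a permutation $\beta_\omega$ of $[m]$ which is determined by $Y^\omega$.

Let $\CC(\beta)$ consist of the permutations which split into two increasing subsequences, an increasing blow-up of $\beta$, and an increasing blow-up of $\beta^{-1}$. This property is hereditary, and $\pi_\omega\in\CC(\beta_\omega)$. Given a metric and $\epsilon$, say that $\omega'$ \emph{covers} $\omega$ if, for some $u$, the permutation $\pi_\omega$ is within distance $\epsilon$ of a member of $\CC(\beta_{\omega'})$. The next lemma adapts the random property argument of \cite{GGR}.

\begin{lem}\label{lem:reduce}
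Let $m\to\infty$, and let $\omega,\omega'$ be independent uniform words. Suppose that some event $\mathcal E$ of probability $1-o(1)$, depending only on the heights and $\omega$, satisfies
\begin{equation}\label{eq:cover}
\Pr(\mathcal E\text{ holds and }\omega'\text{ covers }\omega)\le3^{-m}.
\end{equation}
Then for large $m$ some hereditary property needs $m/2$ queries.
\end{lem}

\begin{proof}
Choose the heights and a list of $2^m$ independent uniform words, and let $\PP$ be the union of $\CC(\beta_{\omega'})$ over the listed words $\omega'$. By \eqref{eq:cover} and Markov's inequality, with probability $1-o(1)$ at least $99\%$ of all words are covered by no listed word.

A deterministic algorithm with $q\le m/2$ queries acts on the inputs $\pi_\omega$ as a decision tree of depth $q$ on the $N$ on/off bits. There are at most $(2N)^{2^q}$ such trees. By Hoeffding's inequality, the fractions of listed words and of all words accepted by a given tree differ by more than $1/10$ with probability at most $2\exp(-2^m/50)$. So we can also arrange that this happens for no tree. But for any $u$, a tester for $\PP$ accepts a random listed word with probability at least $2/3$, and a uniform word with probability at most $1/3+1/100$. It therefore cannot be a mixture of such trees.
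\end{proof}

To verify \eqref{eq:cover}, call $i$ \emph{fresh} if $\omega_i\ne\omega'_i$. More than $m/32$ indices fail to be fresh with probability at most $2^mR^{-m/32}=4^{-m}$. \emph{For the rest of the section we condition on $\omega$, $\omega'$, and $Y^{\omega'}$, with at least $31m/32$ fresh indices.} This fixes $\beta_{\omega'}$, while the fresh coordinates of $Y^\omega$ remain independent and uniform. It suffices to bound the conditional probability in \eqref{eq:cover} by $4^{-m}$.

\begin{lem}\label{lem:support}
Let $\beta$ have length $m$. There is a family of at most $2^{48m}$ subsets of $[m]^2$, each of size at most $12m$, with the following property. For every $\pi'\in\CC(\beta)$ and every division of a rectangle into at most $m$ columns and $m$ rows, the set of cells occupied by $\pi'$ is in the family.
\end{lem}

\begin{proof}
Each of the four parts of $\pi'$ is an increasing blow-up of a known permutation of length $m$, namely the identity, $\beta$, or $\beta^{-1}$. Consider one part. A block cut by $j$ dividing lines meets at most $j+1$ cells, and each line cuts at most one block. So the part occupies at most $3m$ cells. Choose one of its points in each. The numbers of chosen points in each block determine their pattern. Together with the numbers in each column and in each row, they determine the cells. Each of these three lists has at most $\binom{4m}m\le2^{4m}$ possible values.
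\end{proof}

\subsection{The planar metrics}

\begin{proof}[Proof of Theorem \ref{thm:univlower}(a)]
Let $A$ be a large absolute integer constant, let $H$ be a large multiple of $A$, and put $m=H^2/A$ and $\epsilon=1/(16RH)$. We work with $\pn$. Merge the columns into $H$ equal groups, which gives an $H\times H$ grid on the lower left quarter. Let $\mathcal E$ be the event that every height is taken by at least $N/(2H)$ elements. It has unconditional probability $1-o(1)$ by Chernoff's bound. When it holds, all cells have both sides at least $n/(4H)$.

Suppose that $\mathcal E$ holds and that $\pi'\in\CC(\beta_{\omega'})$ is within distance $\epsilon$ of $\pi_\omega$. Let $\Sigma$ consist of the cells occupied by $\pi'$, the up to eight neighbors of each, and the last row and column. By Lemma \ref{lem:support}, $|\Sigma|\le110m$, and $\Sigma$ is one of at most $2^{48m}$ sets. Points in cells outside $\Sigma$ move at least $n/(4H)$. If $m/4$ of the $m$ blocks in this quarter were outside $\Sigma$, the distance would exceed
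\[\frac2{n^2}\cdot\frac{mu}4\cdot\frac n{4H}=\epsilon.\]
So at least $m/2$ fresh indices have their blocks in $\Sigma$. For a fixed $\Sigma$ these are independent events whose probabilities sum to at most $|\Sigma|m/H^2\le110m/A$. At least $m/2$ of them occur with probability at most $(220e/A)^{m/2}\le2^{-50m}$. A union bound over $\Sigma$ gives $4^{-m}$, and Lemma \ref{lem:reduce} applies with $m=\Omega(\epsilon^{-2})$.
\end{proof}

\subsection{The rectangular distance}

We need to know that a random point set is very unlikely to be close to a prescribed one. For $V\in[H]^m$ write $F_V(s,t)=|\{i\le s:V_i\le t\}|$.

\begin{lem}\label{lem:ball}
There is an absolute integer constant $r$ such that the following holds. Fix a positive integer $K$, let $\lambda$ be a large multiple of $4$, and put
\[k=K\lambda,\qquad H=r^k,\qquad m=\lambda H,\qquad D=\frac{k\sqrt\lambda}{2r}.\]
There is a set $\TT\subset[H]^m$ of density $1-o(1)$, as $\lambda\to\infty$, with this property. If at least $31m/32$ coordinates of $V$ are independent and uniform and the others are fixed, then for every $G:[m]\times[H]\to\R$,
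\[\Pr\big(V\in\TT\text{ and }\|F_V-G\|_\infty\le2D\big)\le2^{-Km}.\]
\end{lem}

This is a discrete relative of Talagrand's small ball estimate for the Brownian sheet \cite{Ta94}. It is also close to Z.~Wei's recent theorem \cite{Wei} that random planar sets have combinatorial discrepancy of order $\log^{3/2}m$, and we claim no novelty for the phenomenon. We give a proof because we need an arbitrary center $G$, an arbitrary rate $K$, and some fixed coordinates.

First we deduce the theorem. Nikolov \cite{Ni} proved that any $\ell\ge2$ points in the plane have combinatorial discrepancy $O(\log^{3/2}\ell)$ for axis-parallel rectangles. By the rounding theorem of Lov\'asz, Spencer, and Vesztergombi \cite{LSV}, real weights on these points can therefore be rounded up or down to integers, changing the weight of each such rectangle by $O(\log^{3/2}\ell)$.

\begin{proof}[Proof of Theorem \ref{thm:univlower}(b)]
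Take the parameters of Lemma \ref{lem:ball}, with $K$ to be chosen. Put $\epsilon=D/(2N)$, and let $\mathcal E$ be the event $Y^\omega\in\TT$. Suppose that $\pi'\in\CC(\beta_{\omega'})$ has $\pc(\pi_\omega,\pi')\le\epsilon$. Weight each cell by its number of points of $\pi'$, divided by $u$. The cumulative sums of these weights are within $D$ of $F_{Y^\omega}$. In particular the total weight is at most $2m$.

We have $D=k^{3/2}/(2r\sqrt K)$ and $\log(12m)=O(k)$. So there is an integer $A\ge12$ with $A=O(\sqrt K)$ such that the at most $12m$ nonzero weights can be rounded to multiples of $1/A$, changing each cumulative sum by at most $D$. The rounded weights total at most $2Am+12m$ units of $1/A$. By Lemma \ref{lem:support}, $F_{Y^\omega}$ is thus within $2D$ of one of at most
\[2^{48m}\binom{2Am+24m}{12m}\le(2^{48}A^{12})^m\]
functions, and these depend only on $\beta_{\omega'}$. Choose the absolute constant $K$ so that $2^{48}A^{12}2^{-K}\le1/4$. Lemma \ref{lem:ball} and a union bound give conditional probability at most $4^{-m}$. Since $\epsilon=\Theta(m^{-1}\log^{3/2}m)$, Lemma \ref{lem:reduce} completes the proof.
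\end{proof}

It remains to prove the small ball estimate. We use the Riesz products of Hal\'asz \cite{Ha} and Temlyakov \cite{Te}.

\begin{proof}[Proof of Lemma \ref{lem:ball}]
Let $r$ be a large multiple of $8$. Represent $V$ by the points $P_i=\big(\frac{i-1/2}m,\frac{V_i-1/2}H\big)$. For $0\le j<k$, a \emph{box of level $j$} is a product $I\times J$ of $r$-adic subintervals of $[0,1]$ with $|I|=r^{j-k}$ and $|J|=r^{-j}$. There are $d=kH=Km$ boxes in all, and $km=d\lambda$. A point of a box is \emph{central} if its first coordinate is in the middle half of $I$.

Let $\TT$ consist of those $V$ for which at least $3d/4$ boxes have at least $\lambda/4$ central points. For uniform $V$, the number of central points of a box is binomial with mean $\lambda/2$. So $\TT$ has density at least $1-32/\lambda$, by the inequalities of Chebyshev and Markov. Call a box \emph{full} if it has at least $\lambda/8$ central points whose coordinate $V_i$ is not fixed. The fixed points have at most $d\lambda/32$ incidences with boxes, so for $V\in\TT$ at least $d/2$ boxes are full.

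Let $V'$ be an independent copy of $V$, and let $\nu=\sum_i(\delta_{P_i}-\delta_{P_i'})$. The square of the probability in the lemma is at most the probability that
\begin{equation}\label{eq:event}
V\in\TT\quad\text{and}\quad|\nu([0,x]\times[0,y])|\le4D\text{ for all }x,y.
\end{equation}
We show that \eqref{eq:event} has probability at most $2\cdot2^{-3d}\le2^{-2d}$.

\paragraph{Step 1: test functions.}
Let $h_I$ take the values $1,-1$ on the halves of $I$, and let $g_J$ take the values $1,-1,-1,1$ on the quarters of $J$. Both vanish elsewhere. Put
\[U_I(x)=\frac1{|I|}\int_0^xh_I,\qquad W_J(y)=\frac1{|J|}\int_0^yg_J.\]
These are supported on $I$ and $J$. We have $0\le U_I\le1/2$ and $|W_J|\le1/4$, and $W_J$ has mean zero. Let $\overline W_J$ be obtained by averaging $W_J$ over each of the $r$ equal subintervals of $J$. For a box $B=I\times J$, put $S_B=\int U_I(x)\overline W_J(y)\,d\nu$.

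For a vector of signs $a=(a_B)$, define
\[\phi_j=\sum_{B=I\times J\text{ of level }j}a_Bh_I(x)g_J(y),\qquad\Psi_j=\prod_{j'<j}(1+\phi_{j'})\ge0.\]
As a function of $y$, $\Psi_j$ is constant on $r$-adic intervals of length $r^{-j}$. As a function of $x$, it has mean one on $r$-adic intervals of length $r^{j-1-k}$. The latter follows by induction, since $\phi_j$ is constant in $x$ on those intervals and has mean zero on the intervals of length $r^{j-k}$. In particular $\|\Psi_k-1\|_1\le2$.

Let $f_a(x,y)=H\int_x^1\int_y^1(\Psi_k-1)$. By Fubini's theorem, \eqref{eq:event} implies
\begin{equation}\label{eq:upper}
\int f_a\,d\nu\le8DH=4d\sqrt\lambda/r\qquad\text{for all }a.
\end{equation}
Since $\Psi_k-1=\sum_j\Psi_j\phi_j$ and each box has area $1/H$, we have
\[f_a=\sum_Ba_BU_B^a(x)W_J(y),\qquad U^a_B(x)=\frac1{|I|}\int_0^x\Psi_j(x',y_J)h_I(x')\,dx',\]
where $B=I\times J$ has level $j$ and $y_J$ is an interior point of $J$. The functions $U_B^a$ and $U_I$ agree at the multiples of $|I|/r$ and are monotone between consecutive multiples. So $0\le U_B^a\le1/2$ and $|U_B^a-U_I|\le1/r$.

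\paragraph{Step 2: the error term.}
Put $e_a=f_a-\sum_Ba_BU_I\overline W_J$. For a non-fixed index $i$, reveal the $k$ base-$r$ digits of $V_i-1$, most significant first, and consider the Doob martingale of $e_a(P_i)$. The function $W_J$ is linear on each of the $r$ subintervals of $J$. So for $J$ of level $j$, its conditional expectation is zero given at most $j$ digits, and is $\overline W_J$ given $j+1$ digits. A later digit $l$ changes it by at most $r^{j-l+1}$. The martingale therefore starts at zero, and its $l$-th increment is at most
\[\frac1{4r}+\frac12\sum_{j\le l-2}r^{j-l+1}\le\frac1r\]
in absolute value. Fixed points cancel in $\nu$. Azuma's inequality, with at most $2mk=2d\lambda$ increments, gives $\Pr(\int e_a\,d\nu<-4d\sqrt\lambda/r)\le e^{-4d}$. Except with probability $2^de^{-4d}\le2^{-3d}$, this deviation occurs for no $a$. In that case, taking $a_B$ to be the sign of $S_B$ in \eqref{eq:upper} gives
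\[\sum_B|S_B|\le8d\sqrt\lambda/r.\]
Then at most $d/4$ boxes have $|S_B|>32\sqrt\lambda/r$. Call a box \emph{flat} if it is full and $|S_B|\le32\sqrt\lambda/r$. We have shown that, outside an event of probability $2^{-3d}$, \eqref{eq:event} forces at least $d/4$ boxes to be flat.

\paragraph{Step 3: flat boxes are rare.}
Condition on $V'$ and on the first $j$ digits of every $V_i-1$. This determines which boxes of level less than $j$ are flat, and which points lie in each box of level $j$. The variables $S_B$ of level $j$ are now independent, and each is a sum of independent bounded terms. At a central point $U_I\ge1/4$, and $\overline W_J$ has variance at least $1/128$ over the next digit. So a full box has $\operatorname{Var}S_B=\Omega(\lambda)$. By the Berry--Esseen theorem it is flat with conditional probability $O(1/r+1/\sqrt\lambda)$, with an absolute constant. This is at most $2^{-16}$ for large $r$ and $\lambda$.

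Hence any given $d/4$ boxes are all flat with probability at most $2^{-4d}$. There are at most $2^d$ sets of boxes, so at least $d/4$ boxes are flat with probability at most $2^{-3d}$. This gives the required bound on the probability of \eqref{eq:event}.
\end{proof}

\end{document}
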